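\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}

\begin{document}
\title[Bowen Measure Without Uniform Hyperbolicity]{Bowen Measure From Heteroclinic Points Without Uniform Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killough and Putnam recovered the measure of maximal entropy of a Smale space from the points where an iterated piece of an unstable set meets an iterated piece of a stable set. We show that on surfaces the hyperbolicity assumption can be dropped. The construction works for every homoclinic class of positive entropy of a $C^\infty$ surface diffeomorphism, once intersections at exponentially small angles are discarded. Both the count of the points and their equidistribution hold with exponential error terms. For a transitive diffeomorphism the two pieces may be arbitrary smooth arcs, and in the mixing case this gives an asymptotic formula for the length of the iterates of any arc. The proof uses Yomdin reparametrizations to remove atypical points, and a unique factorization of orbit segments to count the others by a renewal equation.
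\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a $C^\infty$ diffeomorphism of a closed Riemannian surface $M$. A \emph{saddle} is a hyperbolic periodic point $p$ with one contracting and one expanding direction. The points asymptotic to $p$ in forward time form a smooth curve $W^s(p)$, and those asymptotic to $p$ in backward time form a smooth curve $W^u(p)$. A point of $W^u(p)\cap W^s(q)$ is called \emph{heteroclinic}. We say that two curves \emph{cross} if they have a point of transverse intersection.

The orbits of two saddles are \emph{homoclinically related} if the unstable manifold of each orbit crosses the stable manifold of the other. The closure of the union of the orbits related to that of $p$ is the \emph{homoclinic class} $H(p)$. It contains every transverse intersection of the stable and unstable manifolds of the orbit of $p$. For an Axiom A diffeomorphism these classes are basic sets, and hence Smale spaces. In general they may contain tangencies, and they need not be expansive or have a local product structure. Even so, Buzzi, Crovisier and Sarig \cite{BCS1} proved that a class of positive entropy $\log\lambda$ carries exactly one measure of maximal entropy. We keep the name \emph{Bowen measure} for it.

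In the hyperbolic case Bowen \cite{bowen} obtained this measure from periodic points, and Killough and Putnam \cite{KP} obtained it from heteroclinic points. For pieces $B$ and $C$ of an unstable and a stable set in a mixing Smale space, they showed that $\varphi^k(B)\cap\varphi^{-k}(C)$ has asymptotically $\lambda^{2k}\mu^u(B)\mu^s(C)$ points, and that these points equidistribute.

For general $C^\infty$ surface diffeomorphisms, periodic points are now well understood. Burguet \cite{burguet20} proved equidistribution for saddles with exponents bounded away from zero, and Liao and Tong \cite{LT1,LT2} found their exact asymptotic number, with an exponential remainder. Less is known about heteroclinic points. Mendoza \cite{mendoza} related the exponential growth rate of homoclinic points to entropy. The strongest result we know of is due to Liao and Wei \cite{LW}. They give a lower bound $c\lambda^n$, along a subsequence, for the number of homoclinic points of order $n$, and they show that the full number can grow superexponentially.

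Our goal is to extend the theorems of \cite{KP} to this setting, with exponential rates. The main result is Theorem \ref{general}, proved in section 5. It gives exact asymptotics and equidistribution for the intersections whose angle is at least $e^{-Kn}$, for any $K>0$. No superexponentially small threshold would do. For transitive maps the theorem applies to arbitrary smooth arcs. Its Corollary \ref{lengthcor} sharpens, for mixing surface diffeomorphisms, the relation between entropy and the exponential growth rate of length found by Yomdin \cite{yomdin} and Newhouse \cite{newhouse88} (see also \cite{zang}). The arguments use dimension two and $C^\infty$ smoothness, and we prove nothing new about abstract Smale spaces.

Several ideas are borrowed. Section 3 uses Yomdin's method \cite{yomdin}, with a constraint on the derivative along the curve as in Burguet \cite{burguet12}. The principle that a curve creates no entropy while it is being contracted comes from \cite{BCS2}, and was applied to periodic points in \cite{LT2}. Section 4 builds on Katok's use of Pesin charts \cite{katok} and on the hyperbolic branches and almost returns of Climenhaga, Luzzatto and Pesin \cite{CLP}. We write the branches in the implicit form used in \cite{PY}. Proposition \ref{tails} is an analogue, for arcs, of the strong positive recurrence established in \cite{BCS3}, although we use neither that theorem nor a Markov partition.

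\section{Main Results}

We rely on the following facts, which are contained in the Main Theorem and Theorems 1 and 2 of \cite{BCS1}.

\begin{thrm}[Buzzi, Crovisier, Sarig]\label{BCS}
Let $\varphi$ be a $C^\infty$ diffeomorphism of a closed surface.
\begin{enumerate}
\item Let $X$ be a homoclinic class, or let $X=M$ with $\varphi$ topologically transitive. If $\varphi|_X$ has positive entropy, then it has a unique measure of maximal entropy. This measure is mixing if $\varphi|_X$ is topologically mixing.
\item If $H(p)\cap H(q)$ has positive entropy, then the orbits of $p$ and $q$ are homoclinically related.
\end{enumerate}
\end{thrm}

An \emph{arc} is the image of a $C^\infty$ embedding of $[0,1]$ in $M$. Throughout the paper we are in one of two situations.
\begin{enumerate}[(A)]
\item $X=M$, and $\varphi$ has positive entropy and only one measure of maximal entropy. Every pair of arcs $(B,C)$ is called \emph{admissible}.
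\item $X=H(p)$ is any homoclinic class of positive entropy. A pair of arcs $(B,C)$ is \emph{admissible} if $B$ is a $C^1$ limit of arcs in the unstable manifold of the orbit of $p$, and $C$ is a $C^1$ limit of arcs in its stable manifold.
\end{enumerate}
By the inclination lemma, (B) allows all arcs $B\subset W^u(x)$ and $C\subset W^s(y)$, where $x,y$ are saddles related to $p$. In both situations $\log\lambda$ denotes the entropy of $\varphi|_X$ and $\mu$ denotes its Bowen measure.

\begin{definition}\label{hdef}
Let $(B,C)$ be admissible and fix $K>0$. For integers $a,b\geq0$, let $h^{a,b}_{B,C}$ be the set of points of $\varphi^a(B)\cap\varphi^{-b}(C)$ at which the sine of the angle between the two arcs is at least $e^{-K(a+b)}$. When this set is non-empty, put
$$
\mu^{a,b}_{B,C}=\frac1{\#h^{a,b}_{B,C}}\sum_{z\in h^{a,b}_{B,C}}\delta_z .
$$
The pair $(B,C)$ is \emph{essential} if there is a saddle $q$ with $\mu(H(q))=1$ such that $W^s(q)$ crosses the interior of $B$ and $W^u(q)$ crosses the interior of $C$.
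\end{definition}

\begin{remark}
\begin{itemize}
\item The set $h^{a,b}_{B,C}$ is compact and discrete, so it is finite.
\item In situation (B), any arcs $B\subset W^u(p)$ and $C\subset W^s(p)$ having $p$ in their interiors form an essential pair.
\item If $X$ is a basic set of an Axiom A diffeomorphism, then (B) allows arcs in $W^u(x)$ and $W^s(y)$ for all $x,y\in X$. The angle condition is then automatic for large $k$, and $h^{k,k}_{B,C}$ is the set studied in \cite{KP}.
\item The statements in \cite{KP} are made for all open sets with compact closure, but some condition on their boundaries is needed. Indeed, only countably many points of $B$ are ever counted, and they lie in an open subset of arbitrarily small measure. For arcs this difficulty does not arise.
\end{itemize}
\end{remark}

An estimate containing $\theta$ is asserted for some $\theta\in(0,1)$, which may change from line to line. Both $\theta$ and the implied constants may depend on $\varphi,X,B,C$ and $K$. For a Lipschitz function $f:M\to\mathbb C$ we write $\|f\|$ for the sum of its supremum norm and its Lipschitz constant. We state the mixing case first.

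\begin{thrm}\label{countmix}
Suppose $\mu$ is mixing. The first arc of each admissible pair carries a finite Borel measure $\mu^u$, and the second a finite Borel measure $\mu^s$, each depending only on its own arc and compatible with restriction to subarcs, such that for every $K>0$
$$
\lambda^{-(a+b)}\,\#h^{a,b}_{B,C}=\mu^u(B)\mu^s(C)+O(\theta^{a+b}).
$$
The main term is positive if and only if $(B,C)$ is essential. We have $\mu^u(\varphi(B))=\lambda\mu^u(B)$ and $\mu^s(\varphi(C))=\lambda^{-1}\mu^s(C)$. For some $\nu>0$, a subarc of $B$ or $C$ of length $\ell$ has measure $O(\ell^\nu)$.
\end{thrm}

\begin{thrm}\label{equimix}
Suppose $\mu$ is mixing and $(B,C)$ is essential. For every Lipschitz function $f$ and all large $a+b$,
$$
\int f\,d\mu^{a,b}_{B,C}=\int f\,d\mu+O(\|f\|\,\theta^{\min(a,b)}).
$$
In particular $\mu^{k,k}_{B,C}$ converges weak-$\ast$ to the Bowen measure.
\end{thrm}

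\begin{cor}\label{lengthcor}
Let $\varphi$ be a topologically mixing $C^\infty$ diffeomorphism of a closed surface, with entropy $\log\lambda>0$. There is a constant $c>0$ such that every arc $B$ satisfies
$$
\lambda^{-n}\length(\varphi^n(B))=c\,\mu^u(B)+O(\theta^n).
$$
\end{cor}

Without mixing, the Bowen measure splits into cyclically permuted parts, and one averages over a period as in \cite{KP}.

\begin{thrm}\label{general}
In either situation there are an integer $I\geq1$, equal to $1$ if $\mu$ is mixing, probability measures $\mu_i$ $(i\in\mathbb Z/I)$ with $\varphi_*\mu_i=\mu_{i+1}$ and $\frac1I\sum_i\mu_i=\mu$, and numbers $\mu^u_i(B),\mu^s_i(C)\geq0$, with the following properties. For every admissible pair, every $K>0$, every Lipschitz $f$ and $n=a+b$,
\begin{align}
\lambda^{-n}\,\#h^{a,b}_{B,C}&=\sum_i\mu^u_i(B)\mu^s_{i+n}(C)+O(\theta^n),\label{count}\\
\lambda^{-n}\sum_{z\in h^{a,b}_{B,C}}f(z)&=\sum_i\mu^u_i(B)\mu^s_{i+n}(C)\int f\,d\mu_{i+a}+O(\|f\|\,\theta^{\min(a,b)}).\label{equi}
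\end{align}
The pair is essential if and only if $\sum_i\mu^u_i(B)\mu^s_i(C)>0$, and in that case
\begin{equation}\label{avg}
\frac1I\sum_{j=0}^{I-1}\int f\circ\varphi^j\,d\mu^{kI,kI}_{B,C}=\int f\,d\mu+O(\|f\|\,\theta^k).
\end{equation}
\end{thrm}

The sharpness of the angle condition is discussed in Remark \ref{sharp}.

\section{Reparametrizations and Atypical Points}

In this section we show that all but an exponentially small proportion of the intersection points, together with their tangent lines, have orbits resembling typical orbits of $\mu$.

Write $z_t=\varphi^t(z)$ and fix $R\geq1$ with $\|D\varphi^{\pm1}\|\leq e^R$. One iterate changes the sine of an angle by a factor of at most $e^{2R}$. For $z\in B\cap\varphi^{-n}(C)$, let $E_t$ and $F_t$ be the tangent lines at $z_t$ to $\varphi^t(B)$ and $\varphi^{t-n}(C)$. Put $K'=K+2R$ and
$$
T_n=T_n(B,C)=\{z\in B\cap\varphi^{-n}(C)\ |\ \sin\angle(E_n,F_n)\geq e^{-K'n}\}.
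$$
Then $\varphi^{-a}(h^{a,b}_{B,C})\subset T_{a+b}$. Transverse intersections at interior points persist under $C^1$ perturbation. So all points of $T_n$ lie in $X$, apart from at most four coming from endpoints, which we ignore. Since $K$ is arbitrary, each upper bound below has a mirror image in which $(\varphi,B,C)$ is replaced by $(\varphi^{-1},C,B)$.

The arcs enter our estimates only through bounds on finitely many derivatives of their arc-length parametrizations and of functions defining them. Consequently \emph{all error terms below are uniform over the admissible subarcs of a $C^\infty$-compact family of arcs.}

Embed $M$ isometrically in some $\mathbb R^d$. Given $r\geq2$, call a smooth map $\sigma:[0,1]\to\mathbb R^d$ a \emph{$\delta$-curve} if $|\sigma^{(j)}|\leq\delta$ for $1\leq j\leq r$. Restrictions to subintervals are always reparametrized affinely by $[0,1]$.

\begin{lem}\label{yomdin}
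Let $S\geq1$ and let $\sigma$ be an $S\delta$-curve. Let $Z$ be either $\{s\ |\ |\sigma(s)-y|\leq\delta\}$, for some $y\in\mathbb R^d$, or $\{s\ |\ |\sigma'(s)|\leq\delta\}$. Then $Z$ is covered by at most $c_rS^{1/r}$ intervals of length at least $1/S$, on each of which $\sigma$ restricts to a $\delta$-curve. All of $[0,1]$ is covered by at most $2S$ such intervals. The constant $c_r$ depends only on $r$ and $d$.
\end{lem}

\begin{proof}
On any interval of length $1/S$ the restriction is a $\delta$-curve. This proves the statement about $[0,1]$. It also lets us ignore the lower bound on lengths, since short intervals can be enlarged.

Rescale so that $\delta=1$, and cut $[0,1]$ into $\lceil S^{1/r}\rceil$ equal parts. On each part the restriction has $r$-th derivative at most $1$. It therefore differs from its Taylor polynomial $P$ of degree $r-1$ by a map whose derivatives of orders $0,\dots,r$ are at most $1$. The corresponding part of $Z$ lies in $\{|P-y|\leq2\}$ or in $\{|P'|\leq2\}$, and each of these is a union of at most $2r$ intervals. Norms on polynomials of degree less than $r$ are equivalent, so the restriction of $P$ to one of these intervals has derivatives of orders $1,\dots,r$ bounded in terms of $r$ and $d$. The same then holds for $\sigma$. A further subdivision into boundedly many equal parts produces $1$-curves.
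\end{proof}

\begin{lem}\label{itinerary}
Let $\gamma>0$. For every large $N$ there is $\delta>0$ with the following property. Fix $s_0$, and let $n=s+jN+s'$ with $0\leq s,s'\leq s_0$. At each time $t=s,s+N,\dots,s+(j-1)N$ impose one of these conditions on $z$:
\begin{enumerate}[(a)]
\item $z_{t+N}$ lies in a specified closed ball of radius $\delta$;
\item $\|D\varphi^N|_{E_t}\|\leq1$;
\item no condition.
\end{enumerate}
If \textup{(c)} is used $w$ times, then $O(e^{2\gamma n+RNw})$ points of $T_n$ satisfy all the conditions. The constant does not depend on $n$ or on the conditions chosen.
\end{lem}

\begin{proof}
Choose $r$ with $(K'+3R)/(r-1)<\gamma$. Put $S=2e^{RN}$, with $N$ so large that $\max(4,c_rS^{1/r})\leq e^{\gamma N}$. Extend $\varphi^N$ to a neighbourhood of $M$ by composing with the nearest point projection. If $\sigma$ is a $\delta$-curve in $M$, the chain rule bounds the first $r$ derivatives of $\varphi^N\circ\sigma$ by $e^{RN}\delta+O_{N,r}(\delta^2)$. Choose $\delta$ so that this is at most $S\delta$.

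Cover $\varphi^s(B)$ by boundedly many $\delta$-curves with speed bounded below. At each step apply $\varphi^N$ and then Lemma \ref{yomdin}, keeping only curves needed to cover the points that satisfy the current condition. The number of curves is multiplied by at most $e^{\gamma N}$ in cases (a) and (b), and by at most $2S\leq e^{\gamma N+RN}$ in case (c). Speeds are multiplied by at least $e^{-RN}/S\geq e^{-3RN}$. We end with $O(e^{\gamma n+RNw})$ $\delta$-curves $\sigma$, each of speed at least a constant times $e^{-3Rn}$.

Let $g$ be a smooth function on $M$ that vanishes on $C$ and has unit gradient there, and put $u=g\circ\varphi^{s'}\circ\sigma$. Then $u^{(r)}$ is uniformly bounded. A point of $T_n$ on $\sigma$ gives a zero of $u$ at which $|u'|\geq\eta$, where $\eta$ is a constant times $e^{-(K'+3R)n}$. By Rolle's theorem, $|u'|=O(\ell^{r-1})$ on any interval of length $\ell$ containing $r$ zeros of $u$. Hence $\sigma$ carries $O(\eta^{-1/(r-1)})=O(e^{\gamma n})$ points of $T_n$.
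\end{proof}

The measure $\mu$ is ergodic and has positive entropy. By Ruelle's inequality it has exponents $\chi_u>0>-\chi_s$, with Oseledets lines $E^u$ and $E^s$. Let $\hat\mu^+$ and $\hat\mu^-$ be the lifts of $\mu$ to the projective tangent bundle carried by $E^u$ and $E^s$. Every invariant lift of $\mu$ is a convex combination of these two (Lemma 3.3 and Corollary 3.4 of \cite{BCS2}). For $z\in T_n$ put
$$
e_n(z)=\frac1n\sum_{t=0}^{n-1}\delta_{(z_t,E_t)}.
$$

\begin{prop}\label{atypical}
Let $(B,C)$ be admissible.
\begin{enumerate}
\item $\limsup_n\frac1n\log\#T_n\leq\log\lambda$.
\item For each $c>0$, a ball of radius $e^{-cn}$ contains $O(\theta^n\lambda^n)$ points of $T_n$, uniformly in its centre.
\item For each open neighbourhood $\mathcal V$ of $\hat\mu^+$, there are $O(\theta^n\lambda^n)$ points $z\in T_n$ with $e_n(z)\notin\mathcal V$.
\end{enumerate}
\end{prop}

\begin{proof}
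Lemma \ref{itinerary}, with conditions of type (a) only, shows that for each $\gamma>0$ there is $\delta>0$ such that
\begin{equation}\label{local}
\text{every $(n,\delta)$-Bowen ball contains $O(e^{2\gamma n})$ points of $T_n$.}
\end{equation}
Since $X$ is covered by $O(\lambda^ne^{\gamma n})$ such balls, (1) follows. For (2), let $c'=\min(1/2,c/2R)$. The first $c'n$ images of the given ball have exponentially small diameter. Its intersection with $X$ is therefore covered by $O(\lambda^{(1-c')n}e^{\gamma n})$ Bowen balls, and we take $\gamma$ small.

For (3), choose $0<\omega<1/4$ such that $(1-s)\hat\mu^++s\hat\mu^-\in\mathcal V$ for $0\leq s\leq4\omega$. Put $\kappa=(\log\lambda)/2R$ and $\gamma=\omega(\log\lambda)/20$. Take $N$ and $\delta$ as in Lemma \ref{itinerary}, with $N$ so large that $e^{\gamma N}\geq2$ and
$$
\hat\mu^-\{(x,E)\ |\ \|D\varphi^N|_E\|\geq1\}<\kappa/2 .
$$
Then take $N'=mN$ so large that $X$ is covered by at most $(\lambda e^\gamma)^{N'}$ of the $(N'+1,\delta)$-Bowen balls. Let $Z$ be the set of $(x,E)$ such that $\|D\varphi^N|_{D\varphi^{iN}E}\|\geq1$ for fewer than $\kappa m$ of the indices $0\leq i<m$. This set is open, and $\hat\mu^-(Z)>1/2$ by Markov's inequality. So every invariant lift of $\mu$ outside $\mathcal V$ gives $Z$ mass greater than $2\omega$.

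We first count the points with $e_n(z)(Z)>\omega$. For such a point there is $0\leq s<N'$ such that at least $v=\lfloor\omega n/N'\rfloor-1$ of the blocks $[s+iN',s+(i+1)N']\subset[0,n]$ begin at a time $t$ with $(z_t,E_t)\in Z$. Record $s$, a choice of $v$ such blocks, and the steps of length $N$ inside them at which (b) fails. There are at most $N'e^{2\gamma n}$ possible records. On each remaining block, record a Bowen ball from our cover. This specifies conditions as in Lemma \ref{itinerary}, with (c) used at most $\kappa mv$ times. The number of these points is therefore
$$
O\left(e^{2\gamma n}\,(\lambda e^\gamma)^{n-vN'}\,e^{2\gamma n}\,\lambda^{vN'/2}\right)
=O\left(e^{5\gamma n}\lambda^{n-\omega n/2}\right)=O\left(\lambda^{n-\omega n/4}\right).
$$

For the other points, $e_n(z)$ lies in the compact set of measures that are outside $\mathcal V$ and give $Z$ mass at most $\omega$. This set contains no invariant lift of $\mu$, and limits of empirical measures are invariant. So for large $n$ the projection of $e_n(z)$ to $X$ avoids a fixed open neighbourhood of $\mu$. Cover the complement of that neighbourhood by finitely many closed convex sets of probability measures on $X$, none containing $\mu$.

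Entropy is upper semicontinuous for $C^\infty$ maps \cite{newhouse89}, and $\mu$ is the only maximal measure on $X$. Hence the invariant measures in these convex sets have entropy at most some $\log\lambda_1<\log\lambda$. By the proof of the variational principle (Theorem 8.6 of \cite{walters}), the growth rate of a sequence of $(n,\delta)$-separated sets is at most the entropy of some limit of the averages of their empirical measures. It follows that for all $\delta,\gamma>0$ our points are covered by $O(\lambda_1^ne^{\gamma n})$ of the $(n,\delta)$-Bowen balls. Apply \eqref{local} with a new $\gamma$ for which $\lambda_1e^{3\gamma}<\lambda$.
\end{proof}

\section{Unique Factorization of Orbit Segments}

We next construct a small box and cut orbit segments at certain of their visits to it. The allowed pieces are defined so that any two ways of cutting have a common refinement. This property takes the place of a Markov partition.

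Give $\mathbb R^2$ the maximum norm, and put $A=\diag(e^{\chi_u},e^{-\chi_s})$ and $\epsilon=\min(\chi_u,\chi_s)/400$. A \emph{frame} at $z$ is a linear isomorphism $\Theta:\mathbb R^2\to T_zM$, and its \emph{chart} is $\exp_z\circ\,\Theta$. Write
$$
|\Theta|=\max(\|\Theta\|,\|\Theta^{-1}\|),\qquad \Theta_t=D\varphi^t\circ\Theta\circ A^{-t}.
$$
Let $\tilde M$ be the compact space of triples $(z,E,F)$, where $E,F$ are lines in $T_zM$, and let $\tilde\mu$ be the lift of $\mu$ carried by $(E^u,E^s)$. The continuous function
$$
\psi(z,E,F)=\bigl(\log\|D\varphi|_E\|-\chi_u,\ \log\|D\varphi|_F\|+\chi_s,\ \log|\det D_z\varphi|-\chi_u+\chi_s\bigr)
$$
has $\tilde\mu$-mean zero. Suppose the columns of $\Theta$ are unit vectors in $E$ and $F$. The Birkhoff sum $S_t\psi$, $t\in\mathbb Z$, consists of the logarithms of the column lengths of $\Theta_t$ and of $|\det\Theta_t/\det\Theta|$. Hence
\begin{equation}\label{framebound}
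|\Theta_t|\leq2\,|\det\Theta|^{-1}\exp\left(2|S_t\psi(z,E,F)|\right).
\end{equation}

Choose measurably a frame $\Theta(z)$ with unit columns in $E^u$ and $E^s$. By \eqref{framebound} and the ergodic theorem, there is $L\geq1$ for which
$$
Y_0=\{z\ |\ |\Theta(z)_t|<Le^{\epsilon|t|}\text{ for all }t\in\mathbb Z\}
$$
has positive measure. Pick a non-periodic point $o\in Y_0$ such that $\Theta(o)$ lies in the support of the image of $\mu|_{Y_0}$ under $z\mapsto\Theta(z)$. We use the chart $\Psi$ of $\Theta(o)$ as coordinates $(x,y)$ near $o$, and set
$$
Q=[-\rho,\rho]^2,\qquad Q'=(-\rho/2,\rho/2)^2,\qquad \tau_j=4L\rho e^{-90\epsilon j}.
$$
The least $n(\rho)\geq1$ for which $\varphi^{n(\rho)}(Q)$ meets $Q$ tends to infinity as $\rho\to0$. So for small $\rho$ the closed $\tau_{n(\rho)}$-neighbourhood of $Q'$ lies in $Q$.

We fix $\rho$ small in terms of $\varphi$, $\epsilon$ and $L$. We then fix an open neighbourhood $U$ of $\Theta(o)$ in the frame bundle, small in terms of $\rho$. The requirements appear in the proofs of Lemmas \ref{linklem} and \ref{headlem}. The set $Y=\{z\in Y_0\ |\ \Theta(z)\in U\}\subset Q'$ has positive measure.

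A point is \emph{forward regular for time $n$} if it has a frame $\Theta\in U$ with $|\Theta_t|\leq Le^{\epsilon|t|}$ for $0\leq t\leq n$. It is \emph{backward regular for time $n$} if this holds for $-n\leq t\leq0$. A \emph{horizontal curve} is the graph $y=g(x)$ of a smooth function on $[-\rho,\rho]$ with $|g|<\rho/2$ and $|g'|<1/4$. \emph{Vertical curves} are defined by exchanging $x$ and $y$.

\begin{definition}\label{pieces}
A \emph{piece of length $n\geq1$} is a set of one of the following three kinds. Regularity is meant for time $n$, and the bounds on diameters are required for $0\leq t\leq n$.
\begin{itemize}
\item A \emph{head} is a subarc $P\subset B$ such that $\varphi^n(P)$ is a horizontal curve containing a backward regular point, and $\diam\varphi^t(P)\leq\tau_{n-t}$.
\item A \emph{tail} is a vertical curve $P$ containing a forward regular point, such that $\varphi^n(P)\subset C$ and $\diam\varphi^t(P)\leq\tau_t$.
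\item A \emph{link} is a set $P=\{(\Phi_1(x',y),y)\ |\ (x',y)\in Q\}$, where $\Phi=(\Phi_1,\Phi_2):Q\to Q'$ is smooth, $\|D\Phi\|<1/4$, and
$$
\varphi^n(\Phi_1(x',y),y)=(x',\Phi_2(x',y)).
$$
We require that $P$ contain a forward regular point, that $\varphi^n(P)$ contain a backward regular point, and that $\diam\varphi^t(P)\leq\tau_{\min(t,n-t)}$.
\end{itemize}
The length is part of the data, and is denoted $|P|$.
\end{definition}

The two regular points of a link need not lie on the same orbit. This is what makes common refinements possible.

Heads, tails and links of length $n$ are connected components of $B\cap\varphi^{-n}(Q)$, $Q\cap\varphi^{-n}(C)$ and $Q\cap\varphi^{-n}(Q)$, respectively. For heads and tails this holds because horizontal and vertical curves leave $Q$ transversally. For a link $P$, the map $z\mapsto(x(z_n),y(z))$ has a smooth right inverse $Q\to P$. It is thus a local diffeomorphism along $P$, and so the compact connected set $P$ is relatively open.

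The bound on $D\Phi$ shows that, on a link, $D\varphi^n$ preserves the cone $|dy|<|dx|/4$ and expands its vectors by more than $4$. The symmetric statement holds for the inverse. In particular $\varphi^n$ maps the part of a horizontal curve inside a link onto a horizontal curve.

Pieces will be constructed from the following standard boundary value problem. Put $\kappa_0=\frac1{20}e^{-100\epsilon}(1-e^{-100\epsilon})$.

\begin{lem}\label{chain}
Suppose $e^{-100\epsilon n}\leq1/10$, and let $r_0,\dots,r_n>0$ satisfy $|\log(r_{t+1}/r_t)|\leq100\epsilon$. Let $\Omega_t\supset[-r_t,r_t]^2$ be open and convex. For $t<n$ let $G_t=\diag(a_t,a_t')+N_t$ be a smooth map $\Omega_t\to\mathbb R^2$ with
$$
|a_t|\geq e^{200\epsilon},\quad|a_t'|\leq e^{-200\epsilon},\quad|N_t(0)|\leq\kappa_0r_t,\quad\|DN_t\|\leq\kappa_0 .
$$
For $|x'|\leq r_n/2$ and $|y|\leq r_0/2$ there is exactly one sequence $v_t=(x_t,y_t)\in\Omega_t$ with $v_{t+1}=G_t(v_t)$, $x_n=x'$ and $y_0=y$. It satisfies $|v_t|\leq r_t$, $|x_0|<r_0/4$ and $|y_n|<r_n/4$. The map $(x',y)\mapsto(x_0,y_n)$ is smooth, with derivative of norm less than $1/4$.
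\end{lem}

\begin{proof}
Writing $N_t=(N^1_t,N^2_t)$, the equations are equivalent to
$$
x_t=\frac{x'}{a_t\cdots a_{n-1}}-\sum_{s=t}^{n-1}\frac{N^1_s(v_s)}{a_t\cdots a_s},\qquad
y_t=a_0'\cdots a_{t-1}'\,y+\sum_{s=0}^{t-1}a_{s+1}'\cdots a_{t-1}'N^2_s(v_s).
$$
The right sides are $\frac1{10}$-Lipschitz on $\prod\Omega_t$ in the supremum norm, which gives uniqueness. If $|v_s|\leq r_s$ for all $s$, each sum is at most $r_t/10$. The two leading terms are at most $\frac12r_te^{-100\epsilon(n-t)}$ and $\frac12r_te^{-100\epsilon t}$. So there is a fixed point with the stated bounds. It is smooth in $(x',y)$ by the implicit function theorem, with derivative of norm at most $10/9$. The formulas for $x_0$ and $y_n$ then bound their derivatives by $1/100+1/9$.
\end{proof}

\begin{lem}\label{linklem}
Let $P$ be a component of $Q\cap\varphi^{-n}(Q)$, $n\geq1$, and let $z,z'\in P$. Suppose that $z$ is forward regular and $z'_n$ is backward regular for time $n$, and that $d(z_t,z'_t)\leq2\tau_{\min(t,n-t)}$ for $0\leq t\leq n$. Then $P$ is a link.
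\end{lem}

\begin{proof}
In this proof the implied constants depend only on $\varphi$, $\epsilon$ and $L$. Since $n\geq n(\rho)$, we can make $n$ as large as we like by taking $\rho$ small. Put $\bar t=\min(t,n-t)$ and $m=\lfloor n/2\rfloor$. The plan is to use charts along the orbit of $z$ up to time $m$, and along the orbit of $z'$ afterwards.

Regularity gives frames $\Theta_t^+$ at $z_t$ and $\Theta_t^-$ at $z'_t$ with $|\Theta^+_t|\leq Le^{\epsilon t}$ and $|\Theta^-_t|\leq Le^{\epsilon(n-t)}$. Let $\Psi^\pm_t$ be their charts. The maps $G_t^\pm=(\Psi^\pm_{t+1})^{-1}\varphi\,\Psi_t^\pm$ fix $0$ and have derivative $A$ there. Note that between the charts of two frames of size at most $\ell$, the map $\varphi$ has second derivative $O(\ell^3)$.

We first compare the two families in the window $|t-m|\leq n/10$. Let $w_t$ and $W_t$ be the value and the derivative at $0$ of $(\Psi_t^-)^{-1}\Psi^+_t$. In the window $\bar t\geq2n/5-1$, so
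$$
|w_t|=O(\rho e^{-35\epsilon n}),\qquad\|W_t^{\pm1}\|=O(e^{\epsilon n}),\qquad DG_t^-(w_t)=A+O(e^{-32\epsilon n}).
$$
Therefore
\begin{align*}
w_{t+1}&=G^-_t(w_t)=Aw_t+O(\rho e^{-67\epsilon n}),\\
W_{t+1}&=DG_t^-(w_t)W_tA^{-1}=AW_tA^{-1}+O(e^{-31\epsilon n}).
\end{align*}
Each coordinate of $w_t$, and each off-diagonal entry of $W_t$, thus satisfies a recurrence $|\xi_{t+1}-q\xi_t|\leq\eta$ with $|\log q|\geq400\epsilon$. Iterate it from the left end of the window if $q<1$, and from the right end if $q>1$. This gives $|\xi_m|=O(e^{-40\epsilon n}\max|\xi_t|+\eta)$. Hence
$$
|w_m|=O(\rho e^{-67\epsilon n}),\qquad W_m=J\Delta+O(e^{-31\epsilon n}),
$$
where $J$ is a diagonal matrix of signs and $\Delta$ is a positive diagonal matrix. The bound on $W_m^{\pm1}$ gives $\|\Delta^{\pm1}\|=O(e^{\epsilon n})$, so $\|\Delta^{\pm1}\|\leq e^{3\epsilon m}$.

Now use the frames $\Theta^+_t\Delta^{-t/m}$ for $t\leq m$ and $\Theta_t^-$ for $t>m$. They have size at most $Le^{4\epsilon\bar t}$. Let $G_t$ represent $\varphi$ in their charts. For $t<m$ we have $G_t(0)=0$ and $DG_t(0)=A\Delta^{1/m}$. For $t>m$ we have $G_t(0)=0$ and $DG_t(0)=A$. Finally,
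$$
G_m(0)=w_{m+1}=O(\rho e^{-67\epsilon n}),\qquad DG_m(0)=DG^-_m(w_m)W_m\Delta^{-1}=AJ+O(e^{-30\epsilon n}).
$$
Take
\begin{equation}\label{radii}
r_t=2\rho e^{-100\epsilon\bar t},\qquad\Omega_t=\{v\ |\ |v|<\sqrt\rho\,e^{-50\epsilon\bar t}\}.
\end{equation}
The second derivative of $G_t$ is $O(e^{12\epsilon\bar t})$, so $DG_t$ varies by $O(\sqrt\rho)$ on $\Omega_t$. Also $r_m\geq2\rho e^{-50\epsilon n}$. For small $\rho$ the hypotheses of Lemma \ref{chain} therefore hold, even with $\kappa_0/2$ in place of $\kappa_0$.

The frames at times $0$ and $n$ lie in $U$. Replacing their charts by $\Psi$ changes $G_0$ and $G_{n-1}$ by amounts that tend to zero in $C^1$ as $U$ shrinks, uniformly in $n$. For small $U$, Lemma \ref{chain} still applies. It yields a map $\Phi$ as in Definition \ref{pieces}, and hence a component $P'$ of $Q\cap\varphi^{-n}(Q)$ with $\diam\varphi^t(P')\leq2Le^{4\epsilon\bar t}r_t\leq\tau_{\bar t}$.

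In these charts the orbit of $z$ has size $O(\rho e^{-89\epsilon\bar t})$, so it stays in the sets $\Omega_t$. By uniqueness $z\in P'$, and so $P'=P$.
\end{proof}

\begin{lem}\label{headlem}
The following holds for all large $n$. Suppose $z\in B$ is at distance at least $e^{-\epsilon n}$ from the endpoints of $B$. Suppose $z_n$ is backward regular for time $n$, by means of a frame whose first column is tangent to $\varphi^n(B)$. Then $z$ lies in a head of length $n$. The mirror statement holds for tails.
\end{lem}

\begin{proof}
Use the charts of the given frames along $z_0,\dots,z_n$, with the last replaced by $\Psi$. Use \eqref{radii} with $\bar t=n-t$. In the chart at time $0$, the arc $B$ is tangent to the first axis and has curvature $O(e^{3\epsilon n})$. For large $n$ it therefore contains a graph $y=g(x)$ across $\Omega_0$, with $g(0)=0$ and $|g'|=O(e^{-47\epsilon n})$. Compose this chart with $(x,y)\mapsto(x,y+g(x))$, so that the first axis is mapped into $B$.

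For large $n$, Lemma \ref{chain} applies by the estimates of the previous proof, with no matching needed in the middle. The solutions with $y=0$ and $|x'|\leq\rho$ start on a subarc of $B$ and end on a horizontal curve. They obey the required bound on diameters, and by uniqueness they include the orbit of $z$.
\end{proof}

\begin{lem}\label{overlap}
\begin{enumerate}
\item If $P$ is a piece, $0\leq t\leq|P|$, and $\varphi^t(P)$ meets $Q'$, then $\varphi^t(P)\subset Q$.
\item Let $s<t$ and $z_s,z_t\in Q'$. Suppose $z_s$ lies in a link or tail $P$ with $|P|\geq t-s$, and $z_{t-|P'|}$ lies in a link or head $P'$ with $|P'|\geq t-s$. Then $z_s$ lies in a link of length $t-s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By definition $\diam\varphi^t(P)\leq\tau_j$ for some $j\geq0$ such that $\varphi^{t+j}(P)$ or $\varphi^{t-j}(P)$ lies in $Q$. If $j=0$ we are done. Otherwise $j\geq n(\rho)$, and the claim follows from the choice of $\rho$.

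(2) Put $l=t-s$ and $P''=\varphi^{|P'|-l}(P')$. By (1), both $P$ and $P''$ lie in $Q\cap\varphi^{-l}(Q)$. They are connected and contain $z_s$, so they lie in the same component. The set $P$ contains a point that is forward regular for time $l$, and $\varphi^l(P'')$ contains one that is backward regular for time $l$. For $0\leq j\leq l$, the sets $\varphi^j(P)$ and $\varphi^j(P'')$ contain $z_{s+j}$ and have diameter at most $\tau_{\min(j,l-j)}$. Now apply Lemma \ref{linklem}.
\end{proof}

A \emph{word} is a finite sequence of pieces $P_1\cdots P_m$ in which only the first may be a head and only the last may be a tail. It is \emph{complete} if it has both a head and a tail. Put $t_0=0$ and $t_i=|P_1|+\dots+|P_i|$. We call $t_m$ the \emph{length} of the word and $t_1,\dots,t_{m-1}$ its \emph{cuts}. A point $z$ \emph{follows} the word if $z_{t_{i-1}}\in P_i$ for all $i$. In that case $z_t\in Q'$ at each cut $t$. Since pieces are components, $z$ and the cuts determine a complete word of given length.

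Let $\mathcal F_n=\mathcal F_n(B,C)$ be the set of points that follow some complete word of length $n$. By the invariance of cones there is $c_0>0$ such that
\begin{equation}\label{cutangle}
\sin\angle(E_t,F_t)\geq c_0\quad\text{at every cut }t .
\end{equation}
In particular $\mathcal F_n\subset T_n$ for large $n$.

A piece $P$ is \emph{composite} if one of its points follows a word of length $|P|$ with at least two pieces, which has a head exactly when $P$ is a head, and a tail exactly when $P$ is a tail. Otherwise $P$ is \emph{prime}.

\begin{prop}\label{unique}
Each complete word is followed by exactly one point. This gives a bijection from the complete words of length $n$ made of prime pieces onto $\mathcal F_n$. Also, a point with $z,z_n\in Q'$ follows at most one word of length $n$ made of prime links.
\end{prop}

\begin{proof}
Let $(x_i,y_i)$ denote the coordinates of $z_{t_i}$. Following a complete word means that $y_1=g(x_1)$ and $x_{m-1}=\tilde g(y_{m-1})$, where $g$ and $\tilde g$ come from the head and the tail, and that
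\begin{equation}\label{system}
(x_{i-1},y_i)=\Phi^{P_i}(x_i,y_{i-1})
\end{equation}
for each link $P_i$. This is the fixed point equation of a $\frac14$-contraction of $Q^{m-1}$, so it has exactly one solution.

Suppose $z$ follows two complete words of length $n$, and let $s<t$ be consecutive elements of the union of their sets of cuts. One of the words has a link or tail that starts at $s$ and lasts at least until $t$. One of them has a link or head that ends at $t$ and starts no later than $s$. By Lemma \ref{overlap}(2), $z_s$ lies in a link of length $t-s$. Hence the union is again the set of cuts of a complete word followed by $z$. So each $z\in\mathcal F_n$ has a largest set of cuts.

Next, if one point of a piece $P$ follows a word that makes $P$ composite, then every point of $P$ follows that word. Indeed, Lemma \ref{overlap}(1) gives $\varphi^t(P)\subset Q$ at each cut, $P$ is connected, and pieces are components. Thus a word followed by $z$ that contains a composite piece can be refined. Conversely, if its set of cuts is not the largest, then the additional cuts show that one of its pieces is composite. So the word with the largest set of cuts is the only one made of primes.

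The same argument proves the last assertion, with $0$ and $n$ included among the cuts.
\end{proof}

We now combine this construction with section 3.

\begin{prop}\label{most}
For every admissible pair, $\#(T_n\setminus\mathcal F_n)=O(\theta^n\lambda^n)$.
\end{prop}

\begin{proof}
Let $c=\mu(Y)/5$. By the mean ergodic theorem there is $N$ such that $g=|S_N\psi|/N$ satisfies $\int g\,d\tilde\mu<c\epsilon/8$. Given $z\in T_n$, write $\xi_t=(z_t,E_t,F_t)$. Call a time $t\in[0,n)$ \emph{calm} if the average of $g(\xi_s)$ is at most $\epsilon/4$ on every interval of integers in $[0,n)$ that contains $t$. If
\begin{equation}\label{cond1}
\sum_{t<n}g(\xi_t)<cn\epsilon/8,
\end{equation}
then at most $cn$ times fail to be calm. To see this, cover those times by intervals with average greater than $\epsilon/4$, in such a way that no time is covered more than twice.

The Birkhoff sums of $\psi$ and of $S_N\psi/N$ differ by a bounded amount. At a calm time we therefore have $|S_j\psi(\xi_t)|\leq\epsilon|j|/4+O(1)$ for $-t\leq j\leq n-t$. By \eqref{framebound} there is $j_0$, independent of $z,t,n$, such that any frame $\Theta\in U$ with unit columns in $E_t$ and $F_t$ satisfies $|\Theta_j|\leq Le^{\epsilon|j|}$ for all such $j$ with $|j|\geq j_0$.

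Let $\mathcal O\subset\tilde M$ consist of the triples that admit a frame $\Theta\in U$, with unit columns in the two lines, such that $|\Theta_j|<Le^{\epsilon|j|}$ for $|j|\leq j_0$. This set is open and $\tilde\mu(\mathcal O)\geq5c$. Consider the condition
\begin{equation}\label{cond2}
\#\{t<n\ |\ \xi_t\in\mathcal O\}>4cn .
\end{equation}
Together, \eqref{cond1} and \eqref{cond2} say that $\frac1n\sum_{t<n}\delta_{\xi_t}$ lies in a certain open neighbourhood of $\tilde\mu$. Now $\tilde\mu$ is the only probability measure on $\tilde M$ whose two projections are $\hat\mu^+$ and $\hat\mu^-$. By compactness, both conditions hold as soon as the empirical measures of $(z_t,E_t)$ and $(z_t,F_t)$ are close enough to $\hat\mu^+$ and $\hat\mu^-$.

By Proposition \ref{atypical} and its mirror image, we may discard $O(\theta^n\lambda^n)$ points and assume that both conditions hold. We may also assume that $z$ and $z_n$ are at distance at least $e^{-c\epsilon n}$ from the endpoints of $B$ and $C$. Then more than $3cn$ times are calm and have $\xi_t\in\mathcal O$. For large $n$ one of them lies in $[cn,(1-c)n]$. For this $t$, Lemma \ref{headlem} places $z$ in a head of length $t$ and $z_t$ in a tail of length $n-t$. Thus $z\in\mathcal F_n$.
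\end{proof}

To count prime pieces we need two reference arcs. By Lemma \ref{linklem} with $z'=z$, every point of $Y\cap\varphi^{-n}(Y)$ lies in a link of length $n$, so links exist. For a link $P$, the fixed point $p_P$ of the contraction $\Phi$ is fixed by $\varphi^{|P|}$. By the cone conditions it is a saddle, and the graph transform shows that its unstable and stable manifolds contain a horizontal and a vertical curve through it. Horizontal curves cross vertical ones, so all the saddles $p_P$ are homoclinically related. Fix one link $P_*$, with saddle $p_*$, horizontal curve $\Gamma^u\subset W^u(p_*)$ and vertical curve $\Gamma^s\subset W^s(p_*)$.

\begin{lem}\label{reference}
We have $\mu(H(p_*))=1$, and the pair $(\Gamma^u,\Gamma^s)$ is admissible.
\end{lem}

\begin{proof}
For $\mu$-almost every $z$ there are arbitrarily large $a,b$ with $z_{-a},z_b\in Y$. If $P$ is the link of length $a+b$ containing $z_{-a}$, then $d(z,\varphi^a(p_P))\leq\tau_{\min(a,b)}$. Hence $z\in H(p_*)$. In situation (B), Theorem \ref{BCS}(2) now shows that the orbits of $p$ and $p_*$ are related, and the inclination lemma gives admissibility.
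\end{proof}

\begin{prop}\label{tails}
The numbers of prime heads, prime links and prime tails of length $n$ are all $O(\theta^n\lambda^n)$.
\end{prop}

\begin{proof}
Let $P$ be a head of large length $n$. It contains a point $z$ with $z_n\in\Gamma^s\cap Q'$, and $z\in T_n(B,\Gamma^s)$. Suppose $z$ follows a complete word of length $n$ for the pair $(B,\Gamma^s)$, with last cut $t$. Apply Lemma \ref{overlap}(2) to the tail of this word and to $P$. It shows that $z_t$ lies in a link of length $n-t$. Replacing the tail by this link, we see that $P$ is composite.

So every prime head of length $n$ contains a point of $T_n(B,\Gamma^s)\setminus\mathcal F_n(B,\Gamma^s)$. Distinct heads of the same length are disjoint, and Proposition \ref{most} gives the bound. Tails are treated symmetrically.

A link $P$ of large length $n$ contains a point $z\in T_n(\Gamma^u,\Gamma^s)$ with $z,z_n\in Q'$. If $z$ follows a complete word of length $n$ for this pair, then Lemma \ref{overlap}(2) lets us replace both its head and its tail by links, so $P$ is composite. We conclude as before.
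\end{proof}

\section{Proof of Main Result}

We first prove \eqref{count} and \eqref{equi} for the sets $\mathcal F_n$, by a computation with words, and then pass to $h^{a,b}_{B,C}$. By the \emph{weight} of a set of words of length $n$ we mean its cardinality times $\lambda^{-n}$.

Let $\alpha_n$, $\pi_n$ and $\beta_n$ be the weights of the sets of prime heads, prime links and prime tails of length $n$. By Proposition \ref{tails}, their generating functions $\alpha(s),\pi(s),\beta(s)$ have radius of convergence greater than $1$. By Proposition \ref{unique},
\begin{equation}\label{gf}
\sum_n\lambda^{-n}\#\mathcal F_n\,s^n=\frac{\alpha(s)\beta(s)}{1-\pi(s)}.
\end{equation}
Let $I$ be the greatest common divisor of the lengths of the prime links. By induction, it divides the length of every link.

\begin{lem}\label{recurrent}
We have $\pi(1)=1$. If $\mu$ is mixing, then $I=1$.
\end{lem}

\begin{proof}
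By ergodicity, $\mu(Y\cap\varphi^{-n}(Y))\geq\mu(Y)^2/2$ for infinitely many $n$. If $\mu$ is mixing this holds for all large $n$. There are then links of all large lengths, and so $I=1$.

For each $\delta>0$, the bound on diameters shows that a link of length $n$ is covered by a number of $(n,\delta)$-Bowen balls that is bounded independently of $n$. Katok's entropy formula \cite{katok} says that the number of such balls needed to cover a set of measure at least a fixed $c\in(0,1)$ has lower growth rate tending to the entropy of $\mu$ as $\delta\to0$. The links of length $n$ cover $Y\cap\varphi^{-n}(Y)$, so their number has upper growth rate at least $\log\lambda$.

These links are disjoint, and each contains a point of $T_n(\Gamma^u,\Gamma^s)$. By Propositions \ref{atypical}(1) and \ref{most}, the series \eqref{gf} for the pair $(\Gamma^u,\Gamma^s)$ has radius of convergence exactly $1$. All coefficients are non-negative. The radius would be greater than $1$ if $\pi(1)<1$, and less than $1$ if $\pi(1)>1$.
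\end{proof}

Write $1/(1-\pi(s))=\sum u_ns^n$, so that $u_n$ is the weight of the words of length $n$ made of prime links. Put $\varsigma=I/\pi'(1)$. The zeros of $1-\pi(s)$ in the closed unit disc are the $I$-th roots of unity, and they are simple. Subtracting the polar parts gives the classical renewal estimate: $u_n=\varsigma+O(\theta^n)$ if $I$ divides $n$, and $u_n=0$ otherwise. With congruences taken modulo $I$, define
$$
\mu_i^u(B)=\sqrt\varsigma\sum_{l\equiv-i}\alpha_l,\qquad\mu^s_i(C)=\sqrt\varsigma\sum_{l\equiv i}\beta_l .
$$
These numbers do not involve $K$. Taking convolutions, we obtain
\begin{equation}\label{half}
(\alpha*u)_l=\sqrt\varsigma\,\mu^u_{-l}(B)+O(\theta^l),\qquad(u*\beta)_l=\sqrt\varsigma\,\mu^s_l(C)+O(\theta^l),
\end{equation}
and
\begin{equation}\label{Fcount}
\lambda^{-n}\#\mathcal F_n=\sum_i\mu^u_i(B)\mu^s_{i+n}(C)+O(\theta^n).
\end{equation}

By Lemma \ref{recurrent}, the numbers $\lambda^{-|P|}$ form a probability vector on the prime links. Let $\mathbb P$ be the product measure on sequences $\omega=(P_j)_{j\in\mathbb Z}$ of prime links. For such a sequence, the equations \eqref{system} again define a contraction. So there is a unique point $\zeta(\omega)\in P_0$ whose orbit follows $\omega$.

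If two orbits follow the same links, then \eqref{system} shows that their coordinate distances at successive cuts satisfy $d_i\leq\frac14\max(d_{i-1},d_i,d_{i+1})$. Hence
\begin{equation}\label{close}
\text{orbits following $P_{-q}\cdots P_q$ are within $O(4^{-q})$ of each other on entering $P_0$.}
\end{equation}
In particular $\zeta$ is continuous. Define
$$
\int f\,d\mu_i=\varsigma\int\sum_{0\leq j<|P_0|,\ j\equiv i}f(\varphi^j(\zeta(\omega)))\,d\mathbb P(\omega).
$$
The length $|P_0|$ is a multiple of $I$ and has mean $\pi'(1)$, so each $\mu_i$ is a probability measure. The map $\varphi^{|P_0|}$ sends $\zeta(\omega)$ to the point of the shifted sequence, so shift invariance of $\mathbb P$ gives $\varphi_*\mu_i=\mu_{i+1}$.

\begin{prop}\label{Fequi}
For $n=a+b$ and Lipschitz $f$,
$$
\lambda^{-n}\sum_{z\in\mathcal F_n}f(z_a)=\sum_i\mu^u_i(B)\mu^s_{i+n}(C)\int f\,d\mu_{i+a}+O(\|f\|\,\theta^{\min(a,b)}).
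$$
Moreover $\frac1I\sum_i\mu_i=\mu$.
\end{prop}

\begin{proof}
Let $k=\min(a,b)$ and $q=\lfloor ck\rfloor$, where $c>0$ is small. Consider pairs $(v,j)$, where $v=P_{-q}\cdots P_q$ is a word of prime links and $0\leq j<|P_0|$. Give such a pair the mass $\varsigma\lambda^{-|v|}$, where $|v|$ is the length of $v$. Call it \emph{short} if $|v|\leq k/2$ and $j\leq q/R$. Fix $s>1$ inside the disc of convergence of $\pi$. By Markov's inequality, the pairs that are not short have total mass
$$
O\left(s^{-k/2}\pi(s)^{2q}+s^{-q/R}\right).
$$
This is $O(\theta^k)$ if $c$ is small enough.

Fix a short pair. Put $l_-=|P_{-q}|+\dots+|P_{-1}|+j$ and $l_+=|v|-l_-$, so that $l_-\equiv j$ and $l_+\equiv-j$. Consider the complete prime words of length $n$ that contain $v$ with $P_0$ starting at time $a-j$. By \eqref{half}, their weight is
$$
(\alpha*u)_{a-l_-}\,\lambda^{-|v|}\,(u*\beta)_{b-l_+}=\varsigma\lambda^{-|v|}\left(\mu^u_{j-a}(B)\mu^s_{j+b}(C)+O(\theta^k)\right).
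$$
Let $z$ follow one of these words, and let $\omega$ be any sequence that agrees with $v$ in positions $-q,\dots,q$. The set of such $\omega$ has probability $\lambda^{-|v|}$, and \eqref{close} gives
$$
d(z_a,\varphi^j(\zeta(\omega)))=O(e^{Rj}4^{-q})=O((e/4)^q).
$$

Different pairs give disjoint sets of words. Summing over the short pairs and writing $j\equiv i+a$, we find that these words contribute the stated main term, up to $O(\|f\|\theta^k)$. Taking $f=1$ and comparing with \eqref{Fcount}, we see that all other words have weight $O(\theta^k)$. This proves the formula.

For the last assertion take the pair $(\Gamma^u,\Gamma^s)$, for which $\alpha$ and $\beta$ are non-zero by the proof of Lemma \ref{recurrent}. Let $n\to\infty$ in a residue class on which the main term of \eqref{Fcount} is positive. Averaging the formula over $0\leq a<n$ gives
$$
\frac1{\#\mathcal F_n}\sum_{z\in\mathcal F_n}\frac1n\sum_{a=0}^{n-1}f(z_a)\longrightarrow\frac1I\sum_i\int f\,d\mu_i .
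$$
By Proposition \ref{atypical}(3), the left side also tends to $\int f\,d\mu$.
\end{proof}

\begin{lem}\label{positive}
An admissible pair is essential if and only if $\sum_i\mu^u_i(B)\mu^s_i(C)>0$.
\end{lem}

\begin{proof}
Suppose $\mu^u_i(B)\mu^s_i(C)>0$. There are words of links whose length is any large multiple of $I$. Attach them to a head and to a tail. We find that, for a large multiple $l$ of $|P_*|$,
\begin{equation}\label{contains}
\varphi^{l-i}(B)\text{ contains a horizontal curve and }\varphi^{-l-i}(C)\text{ contains a vertical curve.}
\end{equation}
These curves cross $\Gamma^s$ and $\Gamma^u$. So the pair is essential, with $q=\varphi^i(p_*)$.

Conversely, let the pair be essential, with saddle $q$. For saddles, write $q\to q'$ if $W^u(q)$ crosses $W^s(q')$. This relation is $\varphi$-invariant, and it is transitive by the inclination lemma. By Lemma \ref{reference} and Theorem \ref{BCS}(2), there are $i,j$ with $\varphi^j(p_*)\to q\to\varphi^i(p_*)$. Apply the powers of $\varphi^{i-j}$ to $\varphi^j(p_*)\to\varphi^i(p_*)$. Since $p_*$ is periodic, this gives $\varphi^i(p_*)\to\varphi^j(p_*)$, and so $\varphi^i(p_*)\to q\to\varphi^i(p_*)$. The inclination lemma now gives \eqref{contains} for some multiple $l$ of $|P_*|$.

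Each word of prime links of length $n$ is followed by a point that starts on this horizontal curve and ends on this vertical curve. By Proposition \ref{unique} these points are distinct. Thus $\#T_{n+2l}(B,C)\geq\lambda^nu_n$ for large $n$. Let $n$ run through the multiples of $I$, and apply Proposition \ref{most} and \eqref{Fcount}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We compare $\mathcal F_n$ with $\varphi^{-a}(h^{a,b}_{B,C})$. Suppose $z\in\mathcal F_n$ and $\sin\angle(E_a,F_a)<\eta<c_0$. By \eqref{cutangle}, the time $a$ is at distance greater than $\ell=(2R)^{-1}\log(c_0/\eta)$ from every cut. The prime piece in use at time $a$ therefore has length greater than $\ell$. The sequences in \eqref{half} are bounded, so the words with this property have weight
\begin{equation}\label{angle}
O\Bigl(\sum_{l>\ell}(\alpha_l+l\pi_l+\beta_l)\Bigr)=O(\eta^\nu)
\end{equation}
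for some $\nu>0$. Take $\eta=e^{-Kn}$. Together with Proposition \ref{most}, this shows that $\mathcal F_n$ and $\varphi^{-a}(h^{a,b}_{B,C})$ differ by $O(\theta^n\lambda^n)$ points.

Now \eqref{count} follows from \eqref{Fcount}, and \eqref{equi} follows from Proposition \ref{Fequi}. The statement about essential pairs is Lemma \ref{positive}. For \eqref{avg}, apply \eqref{equi} with $a=b=kI$ to the function $\frac1I\sum_{j<I}f\circ\varphi^j$, whose integral against each $\mu_i$ is $\int f\,d\mu$. Then divide by \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{countmix} and \ref{equimix}]
Here $I=1$. The asymptotic formulas and the criterion for positivity are thus contained in Theorem \ref{general}, with $\mu^u=\mu^u_0$ and $\mu^s=\mu^s_0$. It remains to prove the properties of $\mu^u$, those of $\mu^s$ being symmetric.

Since $\mu^s(\Gamma^s)>0$, we have
$$
\mu^u(B)=\mu^s(\Gamma^s)^{-1}\lim_{n\to\infty}\lambda^{-n}\#h^{n,0}_{B,\Gamma^s}
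$$
for every $K$. It follows that $\mu^u(\varphi(B))=\lambda\mu^u(B)$, and that $\mu^u$ is additive when an arc is cut in two. A subarc of length $\ell$ has no head of length $n$ unless $e^{Rn}\ell$ exceeds a fixed positive constant. Proposition \ref{tails} is uniform over the subarcs of $B$, so the value of $\mu^u$ on this subarc is $O(\ell^\nu)$ for some $\nu>0$. A non-negative additive function of subarcs with this continuity property extends to a unique finite Borel measure on $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lengthcor}]
By Theorem \ref{BCS}(1), we are in situation (A) and $\mu$ is mixing. Fix $\ell$ smaller than the injectivity radius. For a unit tangent vector $v$, let $C_v$ be the geodesic arc of length $\ell$ with initial velocity $v$.

Parametrize the geodesics meeting a given arc by arc length $s$ along it, the angle $\vartheta$ of intersection, and the flow time $t$. In these coordinates the Liouville measure is $|\sin\vartheta|\,ds\,d\vartheta\,dt$. With $K=1$, the area formula therefore gives the Crofton identity
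$$
\int\#h^{n,0}_{B,C_v}\,dv=4\ell\sqrt{1-e^{-2n}}\,\length(\varphi^n(B)).
$$
The arcs $C_v$ form a compact family, so Theorem \ref{countmix} holds uniformly in $v$. Integrating it proves the corollary, with $c=(4\ell)^{-1}\int\mu^s(C_v)\,dv$. This constant is positive because $(\Gamma^u,C_v)$ is essential for a non-empty open set of vectors $v$.
\end{proof}

\begin{remark}\label{sharp}
By \eqref{angle}, the limits in our theorems are unchanged if $e^{-Kn}$ is replaced by any threshold that tends to zero at most exponentially fast. They can fail for any threshold $e^{-nK_n}$ with $K_n\to\infty$, as the following variant of the construction in \cite{LW} shows.

Start with a diffeomorphism having a fixed saddle $p$ with positive eigenvalues, a transverse homoclinic point, and a short arc $J\subset W^u(p)\cap W^s(p)$ away from that homoclinic orbit. Choose increasing even integers $n_j$ with $K_{n_j}\geq j^3$. Let $g_j$ be rescaled copies of a bump function, supported on disjoint intervals of length $2^{-j}$ in the middle of $J$. The function
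$$
g(x)=\sum_{j\geq j_0}e^{-j^2n_j}g_j(x)\sin(e^{jn_j}x)
$$
is $C^\infty$, and it is small for large $j_0$. Compose the map with a diffeomorphism that carries $J$ to the graph of $g$ and is supported in a small neighbourhood of the middle of $J$. For the new map, this graph lies in $W^u(p)$ and $J$ lies in $W^s(p)$. The class $H(p)$ still has positive entropy.

Let $B\subset W^u(p)$ and $C\subset W^s(p)$ be arcs through $p$ that contain the graph and $J$, respectively. Then $\varphi^k(B)\cap\varphi^{-k}(C)\supset B\cap C$. For $2k=n_j$, this set has at least a constant times $2^{-j}e^{jn_j}$ points whose angle exceeds the threshold. The count therefore grows superexponentially along a subsequence.
\end{remark}

\end{document}
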